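\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\cccc{{\mathfrak c}}
\newcommand\MS{\mathsf{MS}}
\newcommand\onto{\twoheadrightarrow}
\newcommand\iv{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\textbf{Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{Measures on Dissipated Compacta\footnote{
Mathematics Subject Classification: Primary 28C15, 54D30.
Key Words and Phrases: dissipated space, tight map, separable measure,
disintegration.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kunen proved that all Radon measures on a weakly $\cccc$--dissipated
compactum are separable. We give a short proof of this theorem.
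A non-separable measure yields one sequence of continuous functions,
each far from every function pieced together from the earlier ones.
On almost every fiber of a suitable map, this sequence is totally bounded
in $L^1$, and the bounded convergence theorem gives a contradiction.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Throughout, spaces are Hausdorff and maps are continuous;
$f : X \onto Y$ denotes a surjective map, and its \emph{fibers} are the
sets $f\iv\{y\}$. We write $I = [0,1]$ and $H = I^\omega$, and
$K \subseteq I$ is the middle-thirds Cantor set.
A \emph{Radon measure} on a compactum is a regular Borel measure, positive
and finite. Such a $\mu$ is \emph{separable} iff $L^1(\mu)$, or
equivalently its measure algebra, is separable. $\MS$ denotes the class of
compacta which carry only separable Radon measures.

Kunen \cite{Kun} introduced the dissipated spaces as a common
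generalization of scattered compacta and ordered compacta. He also
defined several larger classes, the largest relevant here being the weakly
$\cccc$--dissipated spaces; the definition is recalled in Section
\ref{sec-dis}. Our subject is his Theorem 5.8:

\begin{theorem}
\label{thm-main}
Every weakly $\cccc$--dissipated compactum belongs to $\MS$.
\end{theorem}

The proof in \cite{Kun} studies slim, simple and nowhere slim sets.
Four lemmas on conditional expectations, one of them an exhaustion
argument, prepare a tree of closed sets subject to seven inductive
conditions. The closest related result, due to D\v zamonja and Kunen
\cite[Theorem 2.7]{DK}, concerns maps with scattered fibers;
Borodulin-Nadzieja \cite[Theorem 3.1]{BN} gave another proof in the
zero-dimensional case. These two proofs use Maharam's theorem to pass to a
nowhere separable measure, and then they too split closed sets repeatedly
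while keeping their images large in measure.

The proof below splits no sets of positive measure, and it needs neither
exhaustion nor Maharam's theorem. It is modeled on an easy argument for
a scattered compactum $X$, whose measures are known to be atomic by Rudin
\cite{Rud}. A non-separable measure would give $h_n \in C(X,I)$ at mutual
$L^1$--distance more than some $\varepsilon > 0$. But
$(h_0,h_1,\ldots) : X \to H$ has countable range, so a subsequence converges
pointwise, which is absurd. We choose the $h_n$ so that this argument
can be run in each fiber of a map.

Section \ref{sec-tight} shows that the required ranges are countable;
no measures occur there. Section \ref{sec-meas} contains the choice of the
$h_n$, which is the new step. Section \ref{sec-dis} combines the two.
No result of \cite{Kun} is assumed, and the two classical lemmas that we
use are proved in full.

\section{Tight Maps}
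\label{sec-tight}

The following is Definition 2.6 of \cite{Kun}, written out.

\begin{definition}
\label{def-tight}
A map $f : X \to Y$ between compacta is \emph{weakly $\cccc$--tight} iff
there do not exist a closed $D \subseteq X$, a map $\varphi : D \to K$, and
a non-scattered $Q \subseteq Y$ with $\varphi(D \cap f\iv\{y\}) = K$ for
every $y \in Q$.
\end{definition}

We need just one consequence of this property:

\begin{theorem}
\label{thm-countable}
Let $X$ be compact, let $Y$ be compact metric, and let $f : X \onto Y$ be
weakly $\cccc$--tight. Then for each map $h : X \to H$, the set
$h(f\iv\{y\})$ is countable for all but countably many $y \in Y$.
\end{theorem}

This is a form of Theorem 2.10 of \cite{Kun}, which is not applied to
measures there, and we follow Kunen's argument for it. It rests on Suslin's
perfect set argument:

\begin{lemma}
\label{lemma-suslin}
If $\Psi$ is a complete separable metric space and a map $p : \Psi \to Y$
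has uncountable range, then $p$ is 1-1 on some copy of $K$ in $\Psi$.
\end{lemma}
\begin{proof}
Take an uncountable $S \subseteq \Psi$ on which $p$ is 1-1. After
deleting countably many points, $S$ has no isolated points. Then each open
set meeting $S$ contains two arbitrarily small closed balls, centered in
$S$, whose images under $p$ are disjoint. Iterate this inside the interiors
of the balls, with radii tending to $0$. By completeness the branches
determine a copy of $K$, and distinct branches have distinct images.
\end{proof}

\begin{proofof}{Theorem \ref{thm-countable}}
Write $F_y = h(f\iv\{y\})$. Give $C(H,I)$ the uniform metric, which is
complete and separable, and let
\[
\Psi = \{(y,\psi) \in Y \times C(H,I) : K \subseteq \psi(F_y)\} \ .
\]
This set is closed. Indeed, let $(y_n,\psi_n) \in \Psi$ converge to
$(y,\psi)$, and fix $t \in K$. Pick $x_n \in f\iv\{y_n\}$ with
$\psi_n(h(x_n)) = t$. Any cluster point $x$ of the $x_n$ has $f(x) = y$ and
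$\psi(h(x)) = t$.

If the compact set $F_y$ is uncountable, then it contains a copy of $K$,
so the Tietze theorem gives a $\psi$ with $(y,\psi) \in \Psi$. Suppose that
this happens for uncountably many $y$. By Lemma \ref{lemma-suslin}, the
projection $\Psi \to Y$ is 1-1 on a copy of $K$. That copy, being compact,
is the graph of a continuous function $y \mapsto \psi_y$ on a Cantor set
$Q \subseteq Y$. Now
\[
\varphi(x) = \psi_{f(x)}(h(x))
\]
is continuous on $f\iv(Q)$, and its restriction to $D = \varphi\iv(K)$
violates Definition \ref{def-tight}.
\end{proofof}

The exceptional set depends on $h$, and the fibers of $f$ need not be
scattered. For example, the projection of the lexicographically ordered
square onto $I$ is weakly $\cccc$--tight, and all its fibers are arcs.
So Theorem \ref{thm-main} does not follow just by quoting the theorem on
scattered fibers from \cite{DK}.

\section{Measures and Fibers}
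\label{sec-meas}

In this section, $X,Y$ are compact, $f : X \onto Y$, $\mu$ is a Radon
measure on $X$, and $\nu = \mu f\iv$ is its image on $Y$. We shall prove:

\begin{theorem}
\label{thm-fiber}
Assume that $\nu$ is separable, and that for each map $h : X \to H$, the set
$h(f\iv\{y\})$ is countable for $\nu$--almost every $y$. Then $\mu$ is
separable.
\end{theorem}

For $k \in C(X)$, the Radon--Nikodym theorem gives a Borel function $k^*$
on $Y$ such that
\[
\int_B k^* \, d\nu = \int_{f\iv(B)} k \, d\mu
\qquad \text{for all Borel } B \subseteq Y \ .
\]
Countably many of these functions can be represented by measures on the
fibers. This is a weak form of the standard disintegration theorem
(see Rokhlin \cite{Rok}):

\begin{lemma}
\label{lemma-disint}
Given $k_0,k_1,\ldots \in C(X)$, for $\nu$--almost every $y$ there is a
Radon probability measure $\mu_y$ on $f\iv\{y\}$ with
$\int k_j \, d\mu_y = k_j^*(y)$ for all $j$.
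\end{lemma}
\begin{proof}
For $k \in C(X)$, let $M_k(y)$ be the maximum of $k$ on $f\iv\{y\}$.
Then $M_k$ is upper semicontinuous and $k \le M_k \circ f$, so
$k^* \le M_k$ almost everywhere. Thus, for all $y$ outside one null set,
\[
\textstyle \sum_j a_j k_j^*(y) \ \le\
\max\{ \sum_j a_j k_j(x) : x \in f\iv\{y\} \}
\]
for all finite rational combinations, and hence for all finite real ones.
For such $y$, the Hahn--Banach theorem gives a linear functional $L$ on
$C(f\iv\{y\})$ which sends the restriction of each $k_j$ to $k_j^*(y)$ and
satisfies $L(u) \le \max u$ for all $u$. Then $L$ is positive and $L(1) = 1$,
so it is given by a Radon probability measure.
\end{proof}

\begin{proofof}{Theorem \ref{thm-fiber}}
Suppose that $\mu$ is not separable. Then there is an $\varepsilon > 0$
such that for every separable $S \subseteq L^1(\mu)$, some member of
$C(X,I)$ has distance more than $\varepsilon$ from $S$. Otherwise,
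letting $\varepsilon \to 0$, the set $C(X,I)$ would be separable in
$L^1(\mu)$, where its linear span is dense.

Choose $h_n \in C(X,I)$ recursively, starting with $h_0 = 0$. For $n \ge 1$,
let $S_n$ consist of the functions
\[
\sum_{m<n} \chi_{f\iv(B_m)} \, h_m \ , \qquad
\text{where } B_0,\ldots,B_{n-1} \text{ is a Borel partition of } Y \ .
\]
Since $\nu$ is separable, so is $S_n$. Take $h_n$ at distance more than
$\varepsilon$ from $S_n$. Now define
\[
r_n(y) = \min_{m<n} \, |h_n - h_m|^*(y) \ .
\]
If $B_m$ is the set of $y$ for which $m$ is the first index attaining this
minimum, then
\begin{equation}
\label{eq-far}
\int_Y r_n \, d\nu \ =\ \sum_{m<n} \int_{f\iv(B_m)} |h_n - h_m| \, d\mu
\ >\ \varepsilon \ ,
\end{equation}
because the middle term is the distance from $h_n$ to a member of $S_n$.

Let $h = (h_0,h_1,\ldots) : X \to H$, and apply Lemma \ref{lemma-disint}
to the functions $|h_n - h_m|$. Almost every $y$ has the two properties that
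$\mu_y$ exists and $h(f\iv\{y\})$ is countable. Fix such a $y$. Then
\[
r_n(y) = \min_{m<n} \, \|h_n - h_m\|_{L^1(\mu_y)} \in [0,1] \ ,
\]
and we claim that $r_n(y) \to 0$. If not, then $r_n(y) \ge \delta > 0$ for
infinitely many $n$, and the corresponding $h_n$ are at mutual distance at
least $\delta$ in $L^1(\mu_y)$. But $h$ takes only countably many values on
$f\iv\{y\}$, so by diagonalization a subsequence of these $h_n$ converges at
every point of $f\iv\{y\}$. It then converges in $L^1(\mu_y)$, which is
impossible.

By bounded convergence, $\int_Y r_n \, d\nu \to 0$. This contradicts
(\ref{eq-far}).
\end{proofof}

It is essential that $h_n$ avoid all of $S_n$, and not only
$h_0,\ldots,h_{n-1}$. If $f$ is the identity on $2^\omega$ with its usual
measure, then the coordinate functions are at mutual distance $1/2$,
although each fiber is a single point. Approximation by finitely many
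functions, with the choice among them depending on the fiber, is familiar
from compact extensions in ergodic theory; see Furstenberg
\cite[Chapter 6]{Fur}. Families of sets separated by a measure on a fiber
appear in \cite[Section 2]{BN}, where they are obtained from Maharam's
theorem and a form of Martin's Axiom.

A metrizable image of a scattered compactum is countable, so we also get a
new proof of \cite[Theorem 2.7]{DK}:

\begin{corollary}
If $Y \in \MS$ and all fibers of $f$ are scattered, then $X \in \MS$.
\end{corollary}

\section{Dissipated Spaces}
\label{sec-dis}

We recall Definition 3.3 of \cite{Kun}, replacing the target of $f$ by its
range.

\begin{definition}
A compactum $X$ is \emph{weakly $\cccc$--dissipated} iff for each map $g$
from $X$ to a metric space, there are a compact metric $Y$ and a weakly
$\cccc$--tight $f : X \onto Y$ through which $g$ factors.
\end{definition}

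For \emph{dissipated} spaces one asks more of $f$, namely that no two
disjoint closed sets have the same non-scattered image. So Theorem
\ref{thm-main} covers these spaces, and likewise the $\kappa$--dissipated
spaces of \cite{Kun} for every $\kappa \le \cccc$.

\begin{proofof}{Theorem \ref{thm-main}}
Let $\mu$ be a Radon measure on the weakly $\cccc$--dissipated space $X$.
Its countably many point masses contribute a separable summand to
$L^1(\mu)$, so we may assume that points are $\mu$--null.

By regularity and compactness, for each $n \ge 1$ we can cover $X$ by
finitely many sets $\{x : u(x) > 0\}$ of measure less than $1/n$, with
$u \in C(X,I)$. Let $g : X \to H$ have all these functions $u$ as its
coordinates. For each $n$, every fiber of $g$ lies inside a member of the
$n$th cover, so the fibers of $g$ are null.

Take a weakly $\cccc$--tight $f : X \onto Y$, with $Y$ compact metric,
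through which $g$ factors. The fibers of $f$ are null as well, so
$\nu = \mu f\iv$ vanishes on countable sets. Also, $\nu$ is separable,
since $Y$ is compact metric. By Theorem \ref{thm-countable}, the hypothesis
of Theorem \ref{thm-fiber} holds, and therefore $\mu$ is separable.
\end{proofof}

The longer argument in \cite{Kun} has a by-product which we do not recover:
its Theorem 5.14 describes measures over a weakly $\cccc$--tight map whose
range need not be metrizable. Theorem \ref{thm-main} involves only metrizable
ranges. The results of \cite{Kun} on products of ordered spaces are a
separate matter; for later work on such products, see Mart\'\i nez-Cervantes
and Plebanek \cite{MP}.

\end{document}
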